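# Hysteresis from frozen strain in the two-layer model of plastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two elastic layers, driven over independent random substrates and coupled by viscous friction, form a minimal model of plastic depinning. Mean-field theory and the one-loop functional RG predict hysteresis, but its existence in finite dimension has remained undecided. We prove that it exists in every dimension $d\ge1$ and for every non-zero viscous coupling $\eta$, for sufficiently strong scalloped pinning with arbitrary phases and nearly uniform amplitude. Pinned states then coexist with exponentially many periodic sliding attractors. Each attracts a ball, in the maximum norm, whose radius does not depend on the system size. For uniform amplitude the relative width of the coexistence window is of order $\eta/(\gamma+2\eta)$, where $\gamma$ is the in-layer friction. The sliding states are sustained by a frozen strain between the layers. This mechanism is absent in $d=0$, where we show that the same potential has no stable sliding state below threshold.

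## I. Introduction

### A. Overview

An overdamped elastic interface driven over quenched disorder starts to slide at a threshold force $f_c$ [1]. The no-passing rule [2] forbids sliding at a force for which a pinned configuration exists. Plastic media need not obey this rule. A simple model for them consists of elastic layers that slip past each other with viscous friction. Its mean-field theory gives hysteresis at strong disorder or strong coupling [3,4].

Le Doussal, Marchetti and Wiese [5] studied two such layers beyond mean field. Their one-loop calculation indicates coexistence of pinned and sliding states for $d<4$. Their two-loop calculation allows a scenario without hysteresis, and in their two-particle models the sliding orbit can be unstable. The simulations they quote showed no clear hysteresis for two layers. They concluded that a decision in $d=1,2,3$ requires control of the attractors and their basins.

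Related work does not supply this control. In models with stress overshoots, apparent hysteresis can be a finite-size effect [6,7], and recent analytical results concern the fully connected limit [8]. Hysteresis in coupled particle channels has been observed numerically [9]. Rigorous results on sliding in random media treat order-preserving dynamics [10].

### B. Two-layer model

Each layer is a $d$-dimensional periodic lattice of side at least 3, with $N$ sites and Laplacian $\Delta$. Layer 1 obeys

$$
\gamma\dot u^1_x=\eta(\dot u^2_x-\dot u^1_x)+c\Delta u^1_x+h^1_x\Big(\tfrac12-\{u^1_x-\beta^1_x\}\Big)+f, \tag{1.1}
$$

and layer 2 obeys the same equation with $1\leftrightarrow2$. Braces denote the fractional part. This is the scalloped potential used in [4,5]. The phases $\beta^i_x\in[0,1)$ are arbitrary, so our results hold for every realization of random phases.

We take $\gamma$ and the typical amplitude $h$ as units, and set $a=\gamma/(\gamma+2\eta)\in(0,1)$. Let $m=\lfloor u-\beta\rfloor$ and $H=\mathrm{diag}(h^i_x)$. Then

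$$
\dot u=MG,\qquad G=c\Delta u+f+H\big(\tfrac12-u+\beta+m\big),\qquad
M=\frac12\begin{pmatrix}1+a&1-a\\1-a&1+a\end{pmatrix}. \tag{1.2}
$$

A *jump* is the crossing of a cusp, where one component of $m$ changes. We write $\|\cdot\|$ for the maximum norm and its operator norm, and put

$$
A=H-c\Delta,\qquad \kappa=4dc+\max|h^i_x-1|\ \ge\ \|A-I\| .
$$

Small $\kappa$ means strong pinning with a narrow distribution of amplitudes. The supremum $f_c$ of the forces admitting a static solution does not depend on $\eta$. Summing (1.1) over $x$ gives $f_c\le(1+\kappa)/2$.

### C. Results and outline of the paper

**Result 1 (hysteresis).** *There are an absolute constant $\varepsilon>0$ and, for every $d\ge1$ and $\eta>0$, a number $\kappa_0(\eta,d)>0$ with the following property. Let $c>0$, $\kappa\le\kappa_0$ and $W=\varepsilon(1-a)$. Then, for all $N$ and all phases:*

*(i) For $0\le f\le\frac12-W/10$ there is a pinned state that attracts a ball of radius independent of $N$.*

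*(ii) Let $|f-\frac12|\le W$, and let $\sigma$ be any real field with $\sum_x\sigma_x=0$ and $6\le|\sigma_x|\le8$. There is a sliding solution with $u^0(t+1/v)=u^0(t)+1$, relative stress $c\Delta(u^{0,1}-u^{0,2})=W\sigma+O(\kappa)$, and*

$$
\Big|e^{-1/v}-\big(f-\tfrac12\big)-\frac{W}{2N}\sum_x|\sigma_x|\Big|\le\frac W{10}. \tag{1.3}
$$

*It belongs to a continuous branch of such solutions covering the whole interval $|f-\frac12|\le W$.*

*(iii) There are $r_0,C>0$, depending only on $\eta,d,c$, such that $\|u(0)-u^0(0)\|=r\le r_0$ implies $\|u(t)-u^0(t)\|\le Cr$ for all $t\ge0$. Moreover, $u$ converges to a time translate of $u^0$.*

Every sign pattern with between $3N/7$ and $4N/7$ plus signs is realized by some $\sigma$. There are therefore at least $(1-o(1))2^N$ sliding attractors below threshold.

**Result 2 (width of the window).** *If $h^i_x\equiv1$, then for any $c$ a trajectory with infinitely many jumps, all forward, requires*

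$$
f\ge\frac{1+a}{4(1+2dc)} . \tag{1.4}
$$

Let $f_c^<$ be the infimum of the forces admitting such a trajectory. At strong uniform pinning the two results give

$$
0.9\,\varepsilon\,(1-a)\ \le\ f_c-f_c^<\ \le\ \tfrac14(1-a)+dc . \tag{1.5}
$$

Section II treats two particles. Section III constructs the lattice states, Section IV proves their stability, and Section V proves Result 2. The Appendices contain two positivity estimates.

Several tools are borrowed. Jump times were used for the scalloped potential in [11], and their linearization is standard for spiking neurons [12]. Positive effective couplings are Ermentrout's criterion for stable locking [13]. Obtaining many states by continuation from an uncoupled limit follows [14]. Our treatment of quadratic gradient terms is in the spirit of [15].

## II. Toy model with two particles

### A. Periodic jump sequences

Take one site per layer, with $h=1$ and driving forces $f_1,f_2$. Then $\dot G=-MG+\dot m$. The diagonal ($+$) and off-diagonal ($-$) entries of $e^{-Mt}$ and of $Me^{-Mt}$ are, respectively,

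$$
K_\pm(t)=\tfrac12(e^{-t}\pm e^{-at}),\qquad r_\pm(t)=\tfrac12(e^{-t}\pm ae^{-at}). \tag{2.1}
$$

Let one particle, the *leader*, jump at times $nT$, and the other, the *follower*, at times $nT+p$. Just before their own jumps, their forces $G$ are

$$
\begin{aligned}
E_{\rm L}&=\sum_{n\ge1}\big[K_+(nT)+K_-(nT-p)\big],\\
E_{\rm F}&=K_-(p)+\sum_{n\ge1}\big[K_+(nT)+K_-(nT+p)\big].
\end{aligned} \tag{2.2}
$$

They are at a cusp at these times exactly when their driving forces are $\frac12+E_{\rm L}$ and $\frac12+E_{\rm F}$.

### B. Equal forces: no hysteresis

Let $f_1=f_2=f\in(0,\frac12)$ and $y_i=\{u_i-\beta_i\}$. The velocity at $y_i=0$ is positive, so all jumps are forward. Between jumps $y_1-y_2$ decays as $e^{-at}$. Hence the jumps alternate, unless $y_1=y_2$, in which case the pair moves as one particle and stops.

At a jump, let $z$ be the coordinate $y$ of the other particle. Let $z'$ be the same quantity at the next jump, a time $p$ later. Then

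$$
1-z'=ze^{-ap},\qquad 2f-z'=(2f+1-z)e^{-p}.
$$

Eliminating $p$ gives $\psi(z')=\varphi(z)$, where

$$
\varphi(z)=\ln z-a\ln(2f+1-z),\qquad \psi(z)=\ln(1-z)-a\ln(2f-z).
$$

The velocity of arrival at the cusp is $\frac12[2f-z'-a(1-z')]$. It cannot be negative, so $z'\le z_m=(2f-a)/(1-a)<2f$. In this range $\psi$ decreases, and therefore the map $z\mapsto z'$ is strictly decreasing.

On a trajectory that slides forever, the iterates eventually lie in $[1-z_m,z_m]$. Their even and odd subsequences are monotone, so they converge to a periodic orbit. This orbit has $E_{\rm L}=E_{\rm F}$, while (2.2) gives

$$
2(E_{\rm L}-E_{\rm F})=\frac{\sinh a(T/2-p)}{\sinh (aT/2)}-\frac{\sinh(T/2-p)}{\sinh(T/2)} .
$$

Since $x\coth x$ increases, the only zero with $0<p<T$ is $p=T/2$. This is the fixed point $z'=z$, at which

$$
\varphi'+\psi'=2(a\sinh p-\sinh ap)>0 . \tag{2.3}
$$

As $\psi'\le0$, the fixed point is repelling. Thus at most one orbit slides forever below threshold, and it is unstable.

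In Sec. V B of [5], the multiplier $(\varphi'/\psi')^2$ was found to be below one at small velocity. By (2.3) this requires $\psi'>0$, that is, a negative arrival velocity. That part of the branch is therefore not a trajectory.

### C. Unequal forces

Unequal forces allow sliding at a mean force below $\frac12$. We use the parameters

$$
e^{-T}=XW,\qquad p=2Y\varepsilon,\qquad 1\le X\le6,\quad 5\le Y\le9, \tag{2.4}
$$

and set $\delta=1/\ln(1/\varepsilon)$. Throughout, the constants in $O(\delta)$ and $O(\varepsilon)$ are absolute. We fix $\varepsilon$ small enough for the finitely many such estimates below.

The basic bound, uniform in $a$, is

$$
\sum_{n\ge1}(\mu+n\mu^2)e^{-\mu nT}=O(\delta)(1-a),\qquad \mu\in\{a,1\}. \tag{2.5}
$$

Indeed $\mu/(1-e^{-\mu T})\le\mu+1/T\le2$, so the sum is at most $3\mu/(e^{\mu T}-1)\le3a/(e^{aT}-1)$. For $a\le\frac12$ this is at most $3/T=O(\delta)$. For $a\ge\frac12$ it is $O(W^a)=O(\varepsilon^{1/2})(1-a)$, because $(1-a)^{a-1}$ is bounded.

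Expanding (2.2) in $p$ and using (2.5), we find

$$
E_{\rm L}=W[X+O(\delta)],\qquad E_{\rm F}=W[X-Y+O(\delta)]. \tag{2.6}
$$

The leader is above its threshold and drags the follower over the cusp. The mean force is $\frac12+W[X-Y/2+O(\delta)]$.

Put $\ell_n^\pm=r_+(nT)+r_-(nT\pm p)$. Since $r_++r_-=e^{-t}$, (2.5) also gives

$$
\sum_{n\ge1}n\,|\ell^\pm_n-e^{-nT}|=O(\delta W). \tag{2.7}
$$

Using $r_-(t)=\frac12\int_a^1(1-\mu t)e^{-\mu t}d\mu$, we obtain the arrival velocities

$$
V_{\rm L}=\sum_{n\ge1}\ell_n^-=e^{-T}[1+O(\delta)],\qquad
V_{\rm F}=r_-(p)+\sum_{n\ge1}\ell_n^+=(1-a)\big[\tfrac12+O(\delta)\big]. \tag{2.8}
$$

By (2.1), the particle that jumped last is the faster one, and $e^{at}\dot u_i$ decreases between jumps. Hence both velocities exceed $W/2$ at all times.

## III. Pinned and sliding states on the lattice

On the lattice, a frozen relative strain supplies the unequal forces. The constructions of this section need only $\kappa\le\delta W$, and the constants in $O(\kappa)$ are absolute.

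### A. Pinned state

For $m=0$ the static equation is $A(u-\beta)=f+h/2+c\Delta\beta$. It gives $u-\beta=f+\frac12+O(\kappa)$. For $0\le f\le\frac12-W/10$ this lies in $(0,1)$, at least $W/20$ from the cusps. Smaller deviations evolve with $e^{-MAt}$. Its norm is at most $e^{-(a-\kappa)t}$, because $\|e^{-Mt}\|=e^{-at}$ and $\|M\|=1$. This proves (i) once $\kappa_0<a$.

### B. Sliding states

Label the coordinates by $\alpha=(i,x)$. Prescribe jumps at times $\tau_\alpha+nT$, and write

$$
u=\beta+\frac{t-\tau}{T}+\chi(t),\qquad s=c\Delta(\beta-\tau/T),
$$

with $\chi$ periodic. Equation (1.2) becomes

$$
\dot\chi=M\Big[-A\chi+f+s-\frac1T+H\Big(\frac12-\Big\{\frac{t-\tau}T\Big\}\Big)\Big]. \tag{3.1}
$$

We have $\int_0^\infty\|Me^{-Mt}\|dt\le2$. So for $\|s\|\le1$, (3.1) has a unique periodic solution, which depends continuously on $\tau$ and $T$. Both $\chi$ and $\dot\chi$ differ by $O(\kappa)$ from their values for $A=H=I$. In that case each site is the toy model with forces $f+s_\alpha$. The condition that $u_\alpha$ be at a cusp at time $\tau_\alpha$ therefore reads

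$$
0=\chi_\alpha(\tau_\alpha)=f-\tfrac12+s_\alpha-E_\alpha+O(\kappa). \tag{3.2}
$$

Solve $c\Delta\Lambda=W\sigma$, which is possible because $\sum\sigma_x=0$. Define the integers $j=\lfloor\beta^1-\beta^2-\Lambda\rfloor$.

Our unknowns are $(Y_x,Z_x)\in[5,9]\times[1,6]$. Let $X$ be the spatial mean of $Z$, and define $T$ and $p_x$ by (2.4). Determine $\tau$, up to a common time shift, by

$$
\tau^2_x-\tau^1_x=p_x\,\mathrm{sgn}\,\sigma_x-j_xT,\qquad \tfrac12(s^1_x+s^2_x)=W(X-Z_x).
$$

Layer 1 then leads where $\sigma_x>0$, and layer 2 leads elsewhere. The choice of $j$ gives $s^1-s^2=W\sigma+O(\kappa)$.

Let $\chi_{\rm L},\chi_{\rm F}$ denote $\chi_\alpha(\tau_\alpha)$ for the leader and the follower at $x$. By (2.6) and (3.2),

$$
\begin{aligned}
Y_x'&:=Y_x+\frac{\chi_{\rm L}-\chi_{\rm F}}W=|\sigma_x|+O(\delta),\\
Z_x'&:=Z_x+\frac{\chi_{\rm L}}W=\frac{f-\frac12}W+\frac{|\sigma_x|}2+O(\delta).
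\end{aligned} \tag{3.3}
$$

This continuous map sends the box of unknowns into its interior. Brouwer's theorem gives a fixed point, where (3.2) holds.

All velocities are at least $W/2-O(\kappa)>0$, so the prescribed jumps are the only cusp crossings. We have thus obtained a solution $u^0$ of (1.1), with $v=1/T$. Averaging the second line of (3.3) gives (1.3). The continuation in $f$ is done in Sec. IV D.

## IV. Stability and basin of attraction

We now fix $a$ and $d$ and take $\kappa$ small. Constants $C$, and those in $O(1)$, $O(c)$ and $O(\kappa)$, may depend on $a$ and $d$. Constants $C_c$ may also depend on $c$. None depends on $N$, $\sigma$ or the disorder realization.

### A. Equations for the jump times

Let $e=(\alpha,n)$ label the jump of $u^0_\alpha$ whose time $t^0_e$ lies in the slice $[nT,(n+1)T)$. Let $\theta_e$ be the position of its cusp. The velocity response to a jump is $R(t)=e^{-MAt}MH$ for $t>0$, and zero for $t\le0$. Put $S(t)=\int_0^tR$.

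For matrices, and for causal convolutions $\sum_{k\ge0}X_kw^k$, where $w$ delays by one slice, we use the submultiplicative norms

$$
\|X\|_*=\max_\alpha\sum_{\alpha'}|X_{\alpha\alpha'}|(2/\rho)^{|x-x'|},\qquad
\Big\|\sum_kX_kw^k\Big\|_*=\sum_kq^k\|X_k\|_* .
$$

Here $|x-x'|$ is the lattice distance. The numbers $\rho<1$ and $q>1$ depend only on $a,d$. They are fixed in Appendix B and in Sec. IV B, respectively.

Expand $R$ in powers of $A-I$ and use $t^ke^{-at/2}/k!\le(2/a)^k$. This gives, for $t>0$,

$$
\begin{aligned}
R_{xx}(t)&=Me^{-Mt}+O(\kappa)e^{-at/2},\\
R_{xz}(t)&=c\,tM^2e^{-Mt}\,\mathbf 1_{z\sim x}+O(c\kappa)e^{-at/2}\qquad(z\ne x),
\end{aligned} \tag{4.1}
$$

and $\dot R=O(1)e^{-at/2}$. Each $O$ is bounded entrywise by a time-independent matrix whose $*$-norm has the stated order. Note that $R_{xz}$ is continuous at $t=0$ when $z\neq x$.

Suppose the jumps occur at $t_e=t_e^0+\xi_e$. They produce the displacement

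$$
\Psi_\alpha(t)=u^0_\alpha(t)+\sum_{e'}\big[S_{\alpha\alpha'}(t-t_{e'})-S_{\alpha\alpha'}(t-t^0_{e'})\big].
$$

For small $\|\xi\|$ the jumps at each site keep their order. By (4.1), $\dot\Psi_\alpha$ then differs by $O(\kappa+\|\xi\|)$ from a velocity of the toy model. Hence $\dot\Psi_\alpha\ge W/4$.

At its own jump time,

$$
\Psi_\alpha(t_e)-\theta_e=(\mathcal L\xi)_e+\mathcal N_e(\xi),\qquad
(\mathcal L\xi)_e=\sum_{e'}R_{\alpha\alpha'}(t^0_e-t^0_{e'})\,D_{ee'}\xi , \tag{4.2}
$$

where $D_{ee'}\xi=\xi_e-\xi_{e'}$. The Taylor remainder satisfies $\mathcal N(0)=0$ and

$$
|\mathcal N_e(\xi)-\mathcal N_e(\xi')|\le\sum_{e'}B_{ee'}\big(|D_{ee'}\xi|+|D_{ee'}\xi'|\big)\,|D_{ee'}(\xi-\xi')| . \tag{4.3}
$$

Here $B_{ee'}=O(1)e^{-aT(n-n')/2}$ for $n'\le n+1$, and $B_{ee'}=0$ otherwise.

The interlayer entries of $R$ change sign, so no comparison principle is available for (4.2).

### B. Reduction of the linear problem

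Let $\zeta_{x,n}$ be the delay of the leader at $x$ in slice $n$, and let $\lambda=(1-w)\zeta$. For each jump of a follower, let $\pi$ be its delay minus that of the preceding jump of its leader. For jumps $e$ at $(x,n)$ and $e'$ at $(z,n')$,

$$
D_{ee'}\xi=\zeta_{x,n}-\zeta_{z,n}+\big(\text{at most }|n-n'|+4\text{ terms }\pm\lambda,\pm\pi\big). \tag{4.4}
$$

The extra terms are located at $x$ or $z$, in slices between $n'$ and $n$. Therefore

$$
\mathcal L\xi=\mathcal B(\lambda,\pi)+c\,\mathcal C\zeta .
$$

Here $\mathcal B$ is a causal convolution. The matrix $\mathcal C=O(1)$ acts within a slice and annihilates constants.

By (4.1), $\mathcal B=\mathcal B_0+O(\kappa)$, where $\mathcal B_0$ acts site by site. If we number each jump of a follower like the preceding jump of its leader, the two rows of $\mathcal B_0$ are

$$
\begin{aligned}
&\sum_{k\ge1}\big[\ell_k^-(\lambda_n+\dots+\lambda_{n-k+1})-r_-(kT-p)\,\pi_{n-k}\big],\\
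V_{\rm F}\pi_n+&\sum_{k\ge1}\big[\ell_k^+(\lambda_n+\dots+\lambda_{n-k+1})-r_+(kT)\,\pi_{n-k}\big].
\end{aligned} \tag{4.5}
$$

This system is triangular in the time order of the jumps. In the variables $(e^{-T}\lambda,V_{\rm F}\pi)$ it equals $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ plus coefficients of absolute sum $O(\delta)$, by (2.5), (2.7) and (2.8). Fix $q>1$ close enough to 1, with $q<e^{aT/4}$. A Neumann series then gives causal inverses of $\mathcal B_0$ and $\mathcal B$ with bounded $*$-norm.

Let $\Pi$ select the component $\lambda$. The equation $\mathcal L\xi=g$ is equivalent to

$$
(\lambda,\pi)=\mathcal B^{-1}(g-c\,\mathcal C\zeta),\qquad (1-w+c\mathcal H)\zeta=\Pi\mathcal B^{-1}g, \tag{4.6}
$$

where $\mathcal H=\Pi\mathcal B^{-1}\mathcal C=\sum_k\mathcal H_kw^k$. Appendix A shows that $\sum_k\mathcal H_k=Q_0+O(\kappa)$, with

$$
(Q_0\zeta)_x=\sum_{z\sim x}\omega_{xz}(\zeta_x-\zeta_z),\qquad 1\le\omega_{xz}\le\bar\omega(a). \tag{4.7}
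$$

These rates are positive for every relative timing of neighbouring sites. This is why the phases may be arbitrary.

To remove the memory from (4.6), solve

$$
Q=\sum_k\mathcal H_ke^{kcQ}-c^{-1}(e^{cQ}-I-cQ).
$$

For small $c$ this is a contraction on the matrices that annihilate constants and lie within $*$-distance 1 of $\sum_k\mathcal H_k$. Its solution is $Q=Q_0+O(\kappa)$. With $U=e^{-cQ}$ we have $U^{-1}-I=c\sum_k\mathcal H_kU^{-k}$, and hence

$$
1-w+c\mathcal H=\Big[I-c\sum_k\mathcal H_k\sum_{l=0}^{k-1}U^{-l}w^{k-1-l}\Big]U^{-1}(I-wU).
$$

The bracket is $I+O(c)$ and is invertible. So the second equation in (4.6) becomes

$$
\zeta_n=U\zeta_{n-1}+\tilde g_n, \tag{4.8}
$$

where $\tilde g$ is obtained from $g$ by a causal convolution of bounded $*$-norm.

### C. Estimates uniform in the size

The propagator $e^{-tQ}$ may have negative entries, but they are controlled. Appendix B constructs a stochastic matrix $J$ and non-negative matrices $\Phi_t$ commuting with $J$, with $\Phi_0=I$, such that

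$$
J_{xz}\ge\tfrac12\rho^{|x-z|},\qquad |e^{-tQ}|\le\Phi_t\ \text{ entrywise},\qquad \|\Phi_t-e^{-tQ}\|\le3e^{-t}. \tag{4.9}
$$

For sequences that vanish in the distant past, define

$$
[g]=\sup_n\Big\|\sum_{k\le n}\Phi_{c(n-k)}|g_k|\Big\| ,
$$

where $|g_k|$ is summed over the components at each site. This norm is invariant under time shifts and satisfies $\|g\|\le[g]\le C\sum_k\|g_k\|$.

By (4.9), every matrix obeys $|X|\le2\|X\|_*J$ entrywise. Since $J$ commutes with $\Phi_t$, convolutions of bounded $*$-norm are bounded for $[\cdot]$. Thus the causal solution of (4.8) satisfies $\|\zeta\|\le[\tilde g]\le C[g]$.

We also need to bound the squared gradient $|\nabla\zeta|^2_x=\sum_{z\sim x}(\zeta_z-\zeta_x)^2$. Cauchy–Schwarz along shortest paths, together with $|x-z|\le2^{|x-z|}$, gives

$$
\sum_z|X_{xz}|(\zeta_z-\zeta_x)^2\le2\|X\|_*\,(J|\nabla\zeta|^2)_x . \tag{4.10}
$$

Consider $\Gamma_k=U(\zeta_k^2)-(U\zeta_k)^2$, with squares taken site by site. The rows of $U$ sum to one, so

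$$
\Gamma_x=\sum_zU_{xz}(\zeta_z-\zeta_x)^2-\Big(\sum_zU_{xz}(\zeta_z-\zeta_x)\Big)^2 .
$$

Using $U=I-cQ_0+O(c\kappa)$, (4.7) and (4.10), we get

$$
\Gamma_k\ge c\,|\nabla\zeta_k|^2-Cc\kappa\,J|\nabla\zeta_k|^2 . \tag{4.11}
$$

On the other hand, (4.8) gives the telescoping identity

$$
\sum_{k\le n}U^{n-k}\Gamma_k=-\zeta_{n+1}^2+\sum_{k\le n}U^{n-k}\big(2\zeta_{k+1}\tilde g_{k+1}-\tilde g_{k+1}^2\big)\le C[g]^2 .
$$

Replacing $U^{n-k}$ by $\Phi_{c(n-k)}$ on the left costs at most $C_c\|\zeta\|^2$, by (4.9). We can then insert (4.11). The vector $F=\sum_{k\le n}\Phi_{c(n-k)}|\nabla\zeta_k|^2$ satisfies $F-C\kappa JF\le C_c[g]^2$. For $C\kappa\le\frac12$, taking the maximum over sites gives

$$
\big[\,|\nabla\zeta|^2\,\big]\le C_c[g]^2 .
$$

The first equation in (4.6), Cauchy–Schwarz and (4.10) give the same bound for $[\lambda^2+\pi^2]$. By (4.4) it also holds for $\sum_{e'}B_{ee'}(D_{ee'}\xi)^2$.

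Write $\xi(g)$ for the causal solution of $\mathcal L\xi=g$. Applying Cauchy–Schwarz to (4.3), we conclude that

$$
\|\xi(g)\|\le C[g],\qquad
\big[\mathcal N(\xi(g))-\mathcal N(\xi(g'))\big]\le C_c\big([g]+[g']\big)[g-g'] \tag{4.12}
$$

for small $[g]$ and $[g']$.

### D. Nonlinear stability

Let $\|u(0)-u^0(0)\|=r$. Call $e$ a *past* jump if $\theta_e\le u_\alpha(0)$. Put $\tilde t_e=\min(t^0_e,0)$ for past jumps and $\tilde t_e=\max(t_e^0,0)$ for the others. Since $\dot u^0\ge W/4$, we have $|\tilde t_e-t_e^0|\le Cr$. Let $\tilde\Psi$ be the displacement produced by these times, and set

$$
b(t)=e^{-MA\max(t,0)}\big(u(0)-\tilde\Psi(0)\big).
$$

For past jumps define $b_e=\theta_e-\tilde\Psi_\alpha(\tilde t_e)=O(r)$. For the others define $b_e=b_\alpha(t_e)$. We set $\xi=0$ in the slices $n<-1$, and in the slices $n\ge-1$ we solve

$$
\Psi_\alpha(t_e)+b_e=\theta_e . \tag{4.13}
$$

By (4.2), this is the equation $g=-\mathcal N(\xi(g))-b$ on those slices. There $[b]\le Cr$, and the Lipschitz constant of $b$ with respect to $\|\xi\|$ is at most $Cr$. By (4.12), the right-hand side is a contraction on a ball $[g]\le2Cr$, provided $r\le r_0(a,d,c)$. Its fixed point has $\|\xi\|=O(r)$.

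*This is the actual trajectory.* Suppose the earliest time $t_*$ at which the sequences $t_e$ and $\tilde t_e$ disagree is negative, and let $e$ be a jump responsible. By causality, $\Psi(t_*)=\tilde\Psi(t_*)$. There are two cases.

- If $e$ is a past jump, the increasing functions $\Psi_\alpha+b_e$ and $\tilde\Psi_\alpha+b_e$ both equal $\theta_e$ at $t_*$. Then $t_e=\tilde t_e$, a contradiction.
- Otherwise $t_e=t_*$, and $\theta_e=\tilde\Psi_\alpha(t_*)+b_\alpha(0)<u_\alpha(0)$. This contradicts the assumption that $e$ is not past.

So $\Psi=\tilde\Psi$ up to time zero, and exactly the past jumps have $t_e\le0$. For $t\ge0$, the function $\Psi+b$ starts at $u(0)$, increases, and crosses the cusps at the times $t_e$. It therefore solves (1.1). The solution is unique, because the velocity is positive on both sides of every cusp it meets. This proves $\|u(t)-u^0(t)\|\le Cr$.

*Convergence.* At fixed $N$, both $e^{-tQ}$ and $\Phi_t$ tend to a strictly positive projector onto the constants (Appendix B). Hence $[g]<\infty$ implies $\sum_n\|g_n\|<\infty$. By (4.8), $\zeta_n$ tends to a constant, and by (4.6), $\lambda$ and $\pi$ tend to zero. All delays thus have a common limit, which proves (iii).

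*Continuation in $f$.* The conditions (3.2) are continuously differentiable. Their linearization in $(\tau,T)$ is $\mathcal L\xi=0$, with $\xi_e$ affine in $n$ and with slope equal to the variation of $T$. The reduction of Sec. IV B applies to such sequences and gives $\zeta_n=U\zeta_{n-1}$. Since $U^n$ converges to a projector onto the constants, the slope vanishes and $\zeta$ is constant. Then $\pi=0$ by (4.6).

The only null direction is therefore time translation, and the implicit function theorem continues each solution in $f$. By (3.3), the branch cannot reach the boundary of the compact box of unknowns. It thus covers $|f-\frac12|\le W$, which completes the proof of Result 1.

## V. Upper bound on the window

Let $h\equiv1$, and suppose that $n$ jumps, all forward, occur up to time $t$. In this section $O(1)$ means bounded in $t$ at fixed $N$. The elastic and pinning energies are bounded below, so the energy balance gives

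$$
fn\ge\int_0^tG\cdot MG\,dt'-O(1). \tag{5.1}
$$

The force obeys $\dot G=-AMG+\dot m$. It is bounded, since for $c>0$ the non-zero Fourier modes of $u$ solve stable linear equations with bounded forcing.

Replace $G$ by the response to these $n$ jumps alone, and integrate over all times. This changes the square root of the integral by $O(1)$. Define

$$
\mathcal I(\phi)=\int\frac{d\Omega}{2\pi}\,\hat\phi^\dagger(A^2+\Omega^2)^{-1}\hat\phi .
$$

By Plancherel's theorem and $(a^2A^2+\Omega^2)^{-1}\ge(A^2+\Omega^2)^{-1}$, the new integral is at least

$$
\tfrac12\,\mathcal I(\dot m^1+\dot m^2)+\tfrac a2\,\mathcal I(\dot m^1-\dot m^2).
$$

The kernel of $\mathcal I$ is $e^{-A|t|}/(2A)$, whose entries are non-negative. The interlayer terms carry the coefficient $1-a>0$. We may therefore keep only the interaction of each jump with itself, which gives $n(1+a)(A^{-1})_{xx}/4$. Finally, $(A^{-1})_{xx}\ge1/A_{xx}=1/(1+2dc)$. Letting $n\to\infty$ in (5.1) proves (1.4).

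## VI. Discussion

The two-layer model is hysteretic in every dimension $d\ge1$ at strong scalloped pinning. The width of the window, the sliding velocity and the radius of the basins are all bounded below independently of the system size. Each sliding branch passes through $f_c$ at non-zero velocity and persists below it. In this regime, the coexistence suggested by the one-loop analysis of [5] is established, and the alternative without hysteresis is excluded.

The mechanism differs from the mean-field one. Locking at each site conserves the integers $j_x$, and with them a pattern of opposite stresses in the two layers. At each site one layer is overloaded and drags the other forward. The sliding state is far from unique, and by (1.3) its velocity depends on the frozen pattern. This answers the question, raised in [5], of whether several periodic attractors can coexist. The relative displacements involved are at least of order $W/(dc)$. They diverge as $c\to0$, which explains why the $d=0$ model misses these states.

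At weak coupling and uniform amplitude, the condition $\kappa\le\delta W$ for the existence of the orbits reads $\eta/\gamma\gtrsim dc/h$. This has the form of the mean-field criterion $\eta_c/\gamma\simeq2c/h$ [4,5]. Our stability proof needs a smaller $\kappa$, which we have not optimized.

Several questions remain open. The pinning strength we require depends on $\eta$, so we have not proved the one-loop prediction that $\eta_c=0$ at fixed disorder for $d<4$. We have not determined which state is selected by lowering the force from very large values. Smooth potentials, broad amplitude distributions and non-periodic disorder are not covered.

## Appendix A: Positivity of the effective couplings

Let $\bar r(t)=\sum_{n\ge0}r_-(t+nT)$. At $w=1$ the operator (4.5) is

$$
\begin{pmatrix}D_-&-\bar r(T-p)\\ D_+&\bar r(p)\end{pmatrix},\qquad D_\pm=\sum_{n\ge1}n\ell_n^\pm=e^{-T}[1+O(\delta)].
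$$

The entries of $tM^2e^{-Mt}$ are $k_\pm(t)=\frac t2(e^{-t}\pm a^2e^{-at})$. Extend them by zero to $t\le0$, and put $k=k_++k_-$, so that $k(t)=te^{-t}$ for $t>0$. Write $\bar k(t)=\sum_{n\in\mathbb Z}k(t+nT)$, and define $\bar k_\pm$ likewise.

Fix neighbours $x,z$. Let $t_1$ be the lag of the leader at $x$ behind a jump at $z$ in the same layer. Let $t_2=t_1\pm p_z$ be its lag behind the partner jump at $z$. With $p=p_x$, (4.1) gives the form (4.7) with

$$
\omega_{xz}=\frac{\omega_{\rm L}+\vartheta\,\omega_{\rm F}}{D_-+\vartheta D_+},\qquad \vartheta=\frac{\bar r(T-p)}{\bar r(p)}, \tag{A1}
$$

$$
\omega_{\rm L}=\bar k_+(t_1)+\bar k_-(t_2),\qquad \omega_{\rm F}=\bar k_-(t_1+p)+\bar k_+(t_2+p).
$$

One term of $\bar k(t_1)$ has its argument in $(1,T+1]$. Hence

$$
\bar k(t_1)\ge Te^{-T-1}. \tag{A2}
$$

*The leader.* Pair the terms of $\omega_{\rm L}$ with arguments $t=t_1+nT$ and $t'=t_2+nT$. We have $k_-\ge0$ on $(-\infty,2]$, because $\ln(1/a)\ge1-a$. So a pair with $t\le1$ contributes at least $k_+(t)\ge k(t)/2$.

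A pair with $t>1$ contributes at least

$$
k(t)-O(\varepsilon)\sum_{\mu\in\{a,1\}}\mu^2(1+\mu t)e^{-\mu t}.
$$

For the pair with $1<t\le T+1$, the error relative to $k(t)$ is $O(\varepsilon)e^T\sum_\mu\mu e^{-\mu T}=O(\delta)$, by (2.4) and (2.5). The errors of all later pairs sum to $O(\delta)Te^{-T}$, again by (2.5). With (A2),

$$
\omega_{\rm L}\ge\big[\tfrac12-O(\delta)\big]\,\bar k(t_1).
$$

*The follower.* The functions $\bar k_\pm$ have an absolute Lipschitz constant, since $\sum_{n\ge0}\mu^2(1+\mu nT)e^{-\mu nT}\le1+2/T$. Hence $|\omega_{\rm F}|\le\bar k(t_1)+O(\varepsilon)$.

By (2.5), $\bar r(p)=(1-a)[\frac12+O(\delta)]$ and $\vartheta=O(\delta)$. We also have $\vartheta=O(\delta)T(1-a)$. For $a\le\frac12$ this follows from the previous bound. For $a\ge\frac12$ it follows from (2.5) and $|r_-(t)|\le\frac12(1-a)(1+t)e^{-at}$. Thus $\varepsilon\vartheta=O(\delta)Te^{-T}$, and (A2) gives $\vartheta\omega_{\rm F}=O(\delta)\bar k(t_1)$.

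The numerator in (A1) is therefore at least $\bar k(t_1)/4$, and it is bounded above by an absolute constant. The denominator is $e^{-T}[1+O(\delta)]$. Since $T$ is large, $1\le\omega_{xz}\le\mathrm{const}/W$, which proves (4.7).

## Appendix B: Control of the negative entries of the propagator

Maximum-norm stability without positivity is classical for difference schemes [16], and asymptotically positive semigroups are studied in [17]. We need a bound uniform in $N$ for variable coefficients, and we derive it directly.

Fix $\nu=20(4d\bar\omega+1)$ and $\rho=1/(2\nu)$. Take $\kappa$ so small that $\|Q-Q_0\|_*\le1$, and put $J=(I+Q/\nu)^{-1}$. Since $\|Q\|\le\nu/20$, we have $J_{xx}\ge18/19$. The rows of $J$ sum to one.

*Positivity of $J$.* Suppose first that $J\ge0$, and let $\phi$ be one of its columns. Then $(\nu+Q)\phi\ge0$. Fix $x$, and let $x_1$ maximize $\rho^{|x-x'|}\phi_{x'}$ over $x'$.

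If $x_1\ne x$, choose a neighbour $x_2$ of $x_1$ that is closer to $x$. Maximality gives $\phi_{x'}\le\rho^{1-|x'-x_2|}\phi_{x_1}$ for all $x'$. Therefore

$$
0\le\big((\nu+Q)\phi\big)_{x_2}\le\big[(\nu+2d\bar\omega+1)\rho-1\big]\phi_{x_1}<0,
$$

a contradiction. So $x_1=x$, and $J_{xz}\ge\rho^{|x-z|}J_{zz}>0$.

Now apply this along the segment from $Q_0$ to $Q$. The set where $J\ge0$ is closed, and it contains $Q_0$ because $-Q_0$ is a Markov generator. The strict positivity just proved makes the set open. It is therefore the whole segment, which gives the first bound in (4.9).

*The semigroup.* The matrix $P=17J-16I$ is stochastic. With $y=P/16$ and $s=17\nu t/16$,

$$
e^{-tQ}=e^{-\nu t/16}\exp\frac{sy}{1+y}=e^{-\nu t/16}\sum_{k\ge0}b_ky^k .
$$

The Taylor coefficients satisfy $b_0=1$, $b_1=s$ and

$$
(k+1)b_{k+1}=(s-2k)b_k-(k-1)b_{k-1}.
$$

Induction gives $b_{k+1}\ge b_k\ge0$ for $1\le k\le s/4$. Negative coefficients can therefore occur only for $k>s/4$. Cauchy's estimate on $|y|=\frac12$ gives $|b_k|\le2^ke^{s/3}$.

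Define $\Phi_t=e^{-\nu t/16}\sum_k|b_k|y^k$. It is non-negative, commutes with $J$, and dominates $|e^{-tQ}|$ entrywise. Moreover,

$$
\|\Phi_t-e^{-tQ}\|\le2e^{s/3}\sum_{k>s/4}8^{-k}\le3e^{-s/6}\le3e^{-t}.
$$

This proves (4.9).

Finally, $J$ is a strictly positive stochastic matrix with diagonal entries above $\frac12$. Its eigenvalue 1 is simple, and by Gershgorin's theorem the inverses of its other eigenvalues have real part above 1. Since $Q=\nu(J^{-1}-I)$, the matrix $e^{-tQ}$ converges to the strictly positive Perron projector of $J$.

## References

1. D. S. Fisher, Phys. Rep. **301**, 113 (1998).
2. A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).
3. M. C. Marchetti, A. A. Middleton and T. Prellberg, Phys. Rev. Lett. **85**, 1104 (2000).
4. M. C. Marchetti, A. A. Middleton, K. Saunders and J. M. Schwarz, Phys. Rev. Lett. **91**, 107002 (2003).
5. P. Le Doussal, M. C. Marchetti and K. J. Wiese, *Depinning in a two-layer model of plastic flow*, arXiv:0801.0137.
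6. J. M. Schwarz and D. S. Fisher, arXiv:cond-mat/0204623.
7. R. Maimon and J. M. Schwarz, arXiv:cond-mat/0301495.
8. A. Rezzouk and A. Rosso, arXiv:2611.19863.
9. C. Reichhardt and C. J. Olson Reichhardt, arXiv:1107.4615.
10. T. Bodineau and A. Teixeira, arXiv:1311.5138; P. W. Dondl and M. Scheutzow, arXiv:1407.7379.
11. O. Narayan and D. S. Fisher, Phys. Rev. B **46**, 11520 (1992).
12. W. Gerstner, J. L. van Hemmen and J. D. Cowan, Neural Comput. **8**, 1653 (1996).
13. G. B. Ermentrout, SIAM J. Appl. Math. **52**, 1665 (1992).
14. R. S. MacKay and J.-A. Sepulchre, Physica D **82**, 243 (1995).
15. H. Koch and D. Tataru, Adv. Math. **157**, 22 (2001).
16. V. Thomée, J. Differential Equations **1**, 273 (1965).
17. D. Daners, J. Glück and J. B. Kennedy, arXiv:1511.05294.
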